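\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}

\title[Products of Lann\'er diagrams]{A short proof of Alexandrov's theorem on products of Lann\'er diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51F15, 52B11}

\begin{document}

\begin{abstract}
We give a short proof of Alexandrov's theorem that a \(\times_0\)-product of four or more Lann\'er diagrams, not all of order \(2\), is superhyperbolic. The proof uses only the classical lists of Coxeter and Lann\'er and the reverse Cauchy--Schwarz inequality.

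We do not need to assume that some factor has order \(2\). Hence the consequence for compact hyperbolic Coxeter products of simplices no longer depends on the classification of polytopes with mutually intersecting facets.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter polytope} is a convex polytope in which each dihedral angle equals \(\pi/m\) for some integer \(m \geqslant 2\). In the spherical and Euclidean cases the compact ones have been known since Coxeter's work \cite{C34}. In the hyperbolic space \(\HH^d\) they can exist only for \(d \leqslant 29\), by a theorem of Vinberg (\cite{V84}), but no classification is available.

One way to approach the problem is to fix the combinatorial type, and the first types to consider are products of simplices. The simplices themselves were found by Lann\'er (\cite{L50}). Products of two simplices are covered by the work of Kaplinskaya (\cite{K74}) and Esselmann (\cite{E96}), products of three simplices in dimension \(\geqslant 4\) by that of Tumarkin (\cite{T07}), and cubes by that of Jacquemet and Tschantz (\cite{JT18}). Alexandrov (\cite{Ale23}) showed that no other products occur. He deduced this from a theorem on abstract diagrams, which is the subject of this article. His dimension bound for \(3\)-free polytopes is a separate result and is not discussed here.

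\subsection{Products of Lann\'er diagrams and products of simplices}

Following \cite[Section~3]{Ale23}, we write \(S \in \LL_{k_1} \times_0 \dots \times_0 \LL_{k_n}\) if the vertices of a Coxeter diagram \(S\) are partitioned into Lann\'er subdiagrams \(L_1, \dots, L_n\) of orders \(k_1, \dots, k_n\), and each Lann\'er or parabolic subdiagram of \(S\) lies in one of them. We call \(L_1, \dots, L_n\) the \emph{factors} of \(S\).

\begin{maintheorem}\label{thm:A}
If \(n \geqslant 4\) and \(k_i \geqslant 3\) for some \(i\), then all diagrams in \(\LL_{k_1} \times_0 \dots \times_0 \LL_{k_n}\) are superhyperbolic.
\end{maintheorem}

This is \cite[Theorem~A]{Ale23} without the hypothesis that some factor has order~\(2\). It directly implies \cite[Theorem~B]{Ale23}.

\begin{maintheorem}\label{thm:B}
If a compact hyperbolic Coxeter polytope is combinatorially a product of at least four simplices of positive dimension, then it is combinatorially a cube.
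\end{maintheorem}

\subsection{Comparison with the original proof}

The proof in \cite{Ale23} uses lemmas of Esselmann and Tumarkin to reduce the problem to one factor of order \(3\) and several dashed edges. It then determines the labels of that factor, runs through six ways of attaching the other factors, and excludes the resulting diagrams by nineteen determinant formulas for diagrams with up to seven vertices. For Theorem~\ref{thm:B} it also needs the theorem of Felikson and Tumarkin on polytopes with mutually intersecting facets (\cite{FT08}).

We keep Alexandrov's order of cases, but use none of these results. The main change is that we never determine the diagram. The edges between three dashed factors close up into a cycle of length \(4\), \(5\), or \(6\), and we argue according to the shape of this cycle. Each shape is excluded by vectors with small positive integer coefficients. Extra edges and larger labels only decrease the square of such a vector, so they need not be enumerated.

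The subdiagrams that carry these vectors appear, with particular labels, among those tested in \cite{Ale23}. Lemma~\ref{lem:triangle} and its use in Subsection~\ref{sec:two} are Vinberg's method of local determinants (\cite{V84}) written in terms of vectors. Lemma~\ref{lem:CS} and Corollary~\ref{cor:joined} are standard.

\section{Preliminaries}

\subsection{Abstract diagrams}

By a \emph{diagram} \(S\) we mean a finite graph in which every edge \(uv\) has a weight \(w_{uv} > 0\). Its \emph{order} \(|S|\) is the number of its vertices. Subdiagrams are always induced, and \(\langle X, Y, \dots \rangle\) is the subdiagram on the vertices of \(X, Y, \dots\). Paths and cycles in \(S\) need not be induced. Two disjoint subdiagrams are \emph{joined} if there is an edge between them.

We regard the vertices of \(S\) as a basis of a real vector space with a symmetric bilinear form: \((v, v) = 1\), \((u, v) = -w_{uv}\) if \(uv\) is an edge, and \((u, v) = 0\) for all other pairs. The diagram is \emph{elliptic} if this form is positive definite, and \emph{parabolic} if it is positive semidefinite and degenerate. It is \emph{hyperbolic} if the negative inertia index is \(1\), and \emph{superhyperbolic} if this index is at least \(2\).

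\subsection{Coxeter diagrams}

In a \emph{Coxeter diagram} every weight less than \(1\) has the form \(\cos(\pi/m)\) with an integer \(m \geqslant 3\), called the \emph{label}. An edge is \emph{simple} if its label is \(3\), \emph{multiple} if its label is at least \(4\), and \emph{dashed} if its weight exceeds \(1\). We need four properties that are visible in Coxeter's list.

\begin{proposition}[\cite{C34}]
Let \(E\) be a connected elliptic Coxeter diagram.
\begin{itemize}
\item[(E1)] \(E\) is a tree, and its vertices have valency at most \(3\).
\item[(E2)] \(E\) has at most one multiple edge, and none if some vertex has valency~\(3\).
\item[(E3)] If \(|E| \geqslant 3\) and some label is at least \(5\), then \(E\) is \(H_3\) or \(H_4\), that is, a path with labels \(5, 3\) or \(5, 3, 3\).
\item[(E4)] The two middle edges of any five-vertex path in \(E\) are simple.
\end{itemize}
\end{proposition}

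A \emph{Lann\'er diagram} is a hyperbolic Coxeter diagram whose proper subdiagrams are all elliptic. The form of a minimal non-elliptic Coxeter diagram is positive definite on a hyperplane, so such a diagram is either parabolic or Lann\'er. From Lann\'er's list (see also \cite[Table~3]{Ale23}) we need only the following.

\begin{proposition}[\cite{L50}]\label{prop:lanner}
A Lann\'er diagram of order \(2\) is a dashed edge. A Lann\'er diagram of larger order is either a tree with a label at least \(5\), or a cycle of length \(3\), \(4\), or \(5\) with a multiple edge.
\end{proposition}

\subsection{Hyperbolic Coxeter polytopes}

The diagram \(S(P)\) of a Coxeter polytope \(P \subset \HH^d\) has one vertex for each facet, and its form is given by the Gram matrix of the outer unit normals.

\begin{proposition}[{\cite[Theorem~3.1 and Proposition~3.2]{V85}}]\label{prop:polytope}
Let \(P\) be compact. Then \(S(P)\) is hyperbolic and has no parabolic subdiagrams. A collection of facets has a common point exactly when the corresponding subdiagram is elliptic.
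\end{proposition}

\subsection{Superhyperbolic diagrams}

Our only test for superhyperbolicity is the reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
If a diagram is not superhyperbolic and \((x, x) < 0\), then
\[
(x, x)(y, y) \leqslant (x, y)^2 \quad \text{for every vector } y.
\]
\end{lemma}

\begin{proof}
Otherwise the Gram matrix of \(x\) and \(y\) is negative definite.
\end{proof}

\begin{corollary}\label{cor:joined}
If a diagram is not superhyperbolic, then any two of its disjoint Lann\'er subdiagrams are joined.
\end{corollary}

A \emph{triangle} is a Lann\'er diagram that is a cycle of length \(3\). A vertex of a triangle is an \emph{apex} if both edges of the triangle at this vertex are simple. The edge opposite to an apex is multiple.

\begin{lemma}\label{lem:triangle}
For every vertex \(t\) of a triangle \(T\) there is a linear combination \(x_t\) of the vertices of \(T\), with coefficient \(1\) at \(t\), such that
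\[
(x_t, x_t) \leqslant -\frac{\sqrt2}{3}, \qquad \text{and} \qquad (x_t, x_t) \leqslant -\frac{\sqrt2}{2} \quad \text{if \(t\) is an apex}.
\]
\end{lemma}

\begin{proof}
Let \(\alpha, \beta\) be the weights of the edges at \(t\), and let \(\gamma < 1\) be the third weight. Subtract from \(t\) its orthogonal projection to the span of the other two vertices. The resulting vector \(x_t\) satisfies
\[
-(x_t, x_t) = \frac{\alpha^2 + \beta^2 + 2\alpha\beta\gamma}{1 - \gamma^2} - 1.
\]
This expression increases in each weight. All weights are at least \(\frac12\), and one of them is at least \(\frac{\sqrt2}{2}\). The value is \(\frac{\sqrt2}{3}\) at \((\alpha, \beta, \gamma) = (\frac{\sqrt2}{2}, \frac12, \frac12)\) and \((\frac12, \frac{\sqrt2}{2}, \frac12)\), and it is \(\frac{\sqrt2}{2}\) at \((\frac12, \frac12, \frac{\sqrt2}{2})\).
\end{proof}

All other vectors will have the form \(y = \sum y_v v\) with \(y_v \geqslant 0\). In a Coxeter diagram such a vector satisfies
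\begin{equation}\label{eq:square}
(y, y) \leqslant \sum_v y_v^2 \; - \sum_{\text{dashed edges } uv} 2 y_u y_v \; - \sum_{\text{other edges } uv} y_u y_v .
\end{equation}
The bound stays true if we leave some edges out of the sums. It is strict if both ends of a dashed edge have positive coefficients.

\section{Proof of Theorems A and B}

We first deduce Theorem~\ref{thm:B} from Theorem~\ref{thm:A}. Let a compact Coxeter polytope \(P \subset \HH^d\) be combinatorially a product of simplices of dimensions \(k_1 - 1, \dots, k_n - 1 \geqslant 1\). Its facets fall into \(n\) groups of sizes \(k_1, \dots, k_n\), and a collection of facets has no common point exactly when it includes a whole group. By Proposition~\ref{prop:polytope}, the groups are the minimal non-elliptic subdiagrams of \(S(P)\), and \(S(P)\) is a hyperbolic diagram in \(\LL_{k_1} \times_0 \dots \times_0 \LL_{k_n}\). If \(n \geqslant 4\), then Theorem~\ref{thm:A} gives \(k_1 = \dots = k_n = 2\), so \(P\) is a cube.

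Now we prove Theorem~\ref{thm:A}. Order the factors so that \(k_1 \geqslant \dots \geqslant k_n\). A diagram with a superhyperbolic subdiagram is superhyperbolic, so we may take \(n = 4\). Suppose that \(S = \langle L_1, L_2, L_3, L_4 \rangle\) is not superhyperbolic. By Corollary~\ref{cor:joined}, \emph{any two factors are joined}.

Call a subdiagram of \(S\) \emph{small} if it does not contain a whole factor. It then has no Lann\'er or parabolic subdiagram, so it is elliptic. Thus \emph{every connected small subdiagram satisfies} (E1)--(E4).

\subsection{Case \texorpdfstring{\(k_1 \geqslant 4\)}{k1 >= 4}}

The next lemma excludes this case, and also the factors of order \(3\) that are paths.

\begin{lemma}\label{lem:factors}
Every factor \(L\) of order at least \(3\) is a triangle.
\end{lemma}

\begin{proof}
In each of the other three factors choose a vertex joined to \(L\), and let \(A\) be the set of these vertices. A proper subdiagram of \(L\) together with \(A\) is small. By Proposition~\ref{prop:lanner}, there are two possibilities to exclude.

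Let \(L\) be a cycle \(v_1 \dots v_k\), where \(k \in \{4, 5\}\) and \(v_1 v_2\) is multiple. Apply (E1) and (E2) to three consecutive vertices of \(L\) and their neighbours in \(A\). We see that each \(v_i\) has at most one neighbour in \(A\), while \(v_1\) and \(v_2\) have none. Hence \(k = 5\) and \(v_3\) has a neighbour \(a \in A\). Then \(\langle v_1, v_2, v_3, v_4, a \rangle\) contradicts (E2).

Let \(L\) be a tree with an edge \(e\) of label at least \(5\). Choose a leaf \(v\) not on \(e\), and let \(u\) be its neighbour in \(L\). By (E1), \(v\) is not joined to all of \(A\), so \(L \setminus v\) has a neighbour in \(A\). By (E3), \(L \setminus v\) and all its neighbours in \(A\) form \(H_3\) or \(H_4\). As \(L \setminus v\) is connected and contains \(e\), it is an initial segment of this path. So it has exactly one neighbour in \(A\), and it is either \(H_3\) or a single edge of label \(5\). The other two vertices \(a, b \in A\) are joined to \(v\), and (E2) for \(\langle u, v, a, b \rangle\) shows that \(uv\) is simple. Since \(L\) is neither \(H_3\) nor \(H_4\), we must have \(|L| = 4\) and \(u \in e\). Then \(\langle e, v, a, b \rangle\) is small, connected, and of order \(5\), contrary to (E3).
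\end{proof}

From now on \(T = L_1\) is a triangle. A vertex of \(S \setminus T\) is called \emph{near} if it is joined to \(T\), and \emph{far} otherwise. Each of \(L_2, L_3, L_4\) has a near vertex. Both remaining cases use the following rules.

\begin{lemma}\label{lem:near}
\leavevmode
\begin{itemize}
\item[(a)] A connected small subdiagram \(X\) of \(S \setminus T\) is joined to \(T\) by at most one edge. In particular, \(X\) has at most one near vertex, and a near vertex \(a\) has a unique neighbour \(t_a\) in \(T\).
\item[(b)] If near vertices \(a, c\) lie in different factors and \(t_a = t_c = t\), then \(t\) is an apex and the edges \(at\), \(ct\) are simple.
\item[(c)] Let a near vertex \(a\) be joined to \(u \notin T\) by a non-dashed edge. Then \(at_a\) is simple. If \(c\) is a near vertex whose factor contains neither \(a\) nor \(u\), then \(t_a\) and \(t_c\) coincide or are joined by a simple edge.
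\end{itemize}
\end{lemma}

\begin{proof}
(a) Two such edges, with ends \(s, t \in T\) (possibly equal), would give a cycle in the small diagram \(\langle X, s, t \rangle\).

(b) Apply (E2) to \(\langle a, c, t, s \rangle\) for each \(s \in T \setminus t\).

(c) Such a vertex \(c\) always exists, as there are three factors besides \(T\). If \(t_a = t_c\), use (b). Otherwise apply (E4) to the path \(u\,a\,t_a\,t_c\,c\).
\end{proof}

\subsection{Case \texorpdfstring{\(k_1 = k_2 = 3\)}{k1 = k2 = 3}}\label{sec:two}

By Lemma~\ref{lem:factors}, \(L_2\) is a triangle, so any two of its vertices form a connected small diagram. By Lemma~\ref{lem:near}(a) and (c), there is exactly one edge \(st\) with \(s \in L_2\) and \(t \in T\), and it is simple. One of \(s, t\) is an apex of its triangle, since otherwise \(st\) would be the middle edge of a small path with two multiple edges. Lemma~\ref{lem:triangle} now gives
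\[
(x_s, x_s)(x_t, x_t) \geqslant \frac{\sqrt2}{2} \cdot \frac{\sqrt2}{3} = \frac13 > \frac14 = (x_s, x_t)^2,
\]
which contradicts Lemma~\ref{lem:CS}.

\subsection{Case \texorpdfstring{\(k_2 = 2\)}{k2 = 2}}

Here \(L_2, L_3, L_4\) are dashed edges. For \(v \notin T\) let \(\bar v\) be the other vertex of the same factor. We begin with a numerical restriction.

\begin{lemma}\label{lem:test}
Let \(y\) be a linear combination of vertices of \(S \setminus T\). Suppose that the near vertices occurring in \(y\) are joined by simple edges to the same vertex \(t \in T\), and that their coefficients add up to \(4\). Then \((y, y) > -9\). If \(t\) is an apex, then \((y, y) > -6\).
\end{lemma}

\begin{proof}
We have \((x_t, y) = (t, y) = -2\), so \((y, y) \geqslant 4 / (x_t, x_t)\) by Lemma~\ref{lem:CS}. By Lemma~\ref{lem:triangle}, this is at least \(-6\sqrt2 > -9\), and at least \(-4\sqrt2 > -6\) for an apex.
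\end{proof}

\begin{lemma}\label{lem:cycle}
There are near vertices \(a, b, c\), from three different factors, such that \(S\) has one of the following cycles:
\begin{itemize}
\item[(A)] \(a\,\bar a\,\bar b\,\bar c\) or \(a\,\bar a\,\bar b\,c\,\bar c\), where \(\bar a, \bar b, \bar c\) are far;
\item[(B)] \(a\,\bar a\,b\,\bar b\,c\,\bar c\), where \(\bar a, \bar b, \bar c\) are far;
\item[(C)] \(a\,\bar a\,\bar b\,\bar c\), where \(\bar a\) is near and \(\bar b, \bar c\) are far.
\end{itemize}
\end{lemma}

In the picture the near vertices are black. Labels and any further edges are not shown.

\begin{center}
\begin{tikzpicture}[scale=.75,
  nr/.style={circle,draw,fill=black,inner sep=1.5pt},
  fr/.style={circle,draw,fill=white,inner sep=1.5pt}]
\begin{scope}
  \node[nr,label=135:{$a$}] (a) at (135:1) {};
  \node[fr,label=45:{$\bar a$}] (aa) at (45:1) {};
  \node[fr,label=315:{$\bar b$}] (bb) at (315:1) {};
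  \node[fr,label=225:{$\bar c$}] (cc) at (225:1) {};
  \draw[dashed] (a)--(aa); \draw (aa)--(bb)--(cc)--(a);
  \node at (0,0) {A};
\end{scope}
\begin{scope}[xshift=3.8cm]
  \node[nr,label=126:{$a$}] (a) at (126:1) {};
  \node[fr,label=54:{$\bar a$}] (aa) at (54:1) {};
  \node[fr,label=0:{$\bar b$}] (bb) at (342:1) {};
  \node[nr,label=270:{$c$}] (c) at (270:1) {};
  \node[fr,label=180:{$\bar c$}] (cc) at (198:1) {};
  \draw[dashed] (a)--(aa) (c)--(cc); \draw (aa)--(bb)--(c) (cc)--(a);
  \node at (0,0) {A};
\end{scope}
\begin{scope}[xshift=8cm]
  \node[nr,label=120:{$a$}] (a) at (120:1) {};
  \node[fr,label=60:{$\bar a$}] (aa) at (60:1) {};
  \node[nr,label=0:{$b$}] (b) at (0:1) {};
  \node[fr,label=300:{$\bar b$}] (bb) at (300:1) {};
  \node[nr,label=240:{$c$}] (c) at (240:1) {};
  \node[fr,label=180:{$\bar c$}] (cc) at (180:1) {};
  \draw[dashed] (a)--(aa) (b)--(bb) (c)--(cc);
  \draw (aa)--(b) (bb)--(c) (cc)--(a);
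  \node at (0,0) {B};
\end{scope}
\begin{scope}[xshift=11.8cm]
  \node[nr,label=135:{$a$}] (a) at (135:1) {};
  \node[nr,label=45:{$\bar a$}] (aa) at (45:1) {};
  \node[fr,label=315:{$\bar b$}] (bb) at (315:1) {};
  \node[fr,label=225:{$\bar c$}] (cc) at (225:1) {};
  \draw[dashed] (a)--(aa); \draw (aa)--(bb)--(cc)--(a);
  \node at (0,0) {C};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{proof}
Choose one edge between each two of \(L_2, L_3, L_4\). Whenever the two chosen edges at a factor end at different vertices of it, add the dashed edge of that factor. We obtain a cycle of length \(3 + m\) with \(m\) dashed edges. By (E1), \(m \geqslant 1\).

If \(m = 1\), write the cycle as \(a\,\bar a\,\bar b\,\bar c\) with \(a\) near. The path \(a\,\bar c\,\bar b\) is small, so \(\bar b\) and \(\bar c\) are far by Lemma~\ref{lem:near}(a). Hence \(b\) and \(c\) are near, and we have (A) or (C).

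If \(m \geqslant 2\), then erasing the dashed edges cuts the cycle into \(m\) small paths. Each path has at most one near vertex, and each dashed edge has at least one. So the cycle has exactly \(m\) near vertices, one on each path and one on each dashed edge. In particular, each path has one near end and one far end. Going round the cycle in a suitable direction, we therefore pass every dashed edge from its near end to its far end. This gives the pentagon in (A) for \(m = 2\), and (B) for \(m = 3\).
\end{proof}

\subsubsection{Case A}

Both cycles contain the path \(\bar c\,a\,\bar a\,\bar b\), whose only near vertex is \(a\). The edge \(at_a\) is simple by Lemma~\ref{lem:near}(c). By \eqref{eq:square},
\[
y = 2\bar c + 4a + 5\bar a + 2\bar b \quad \text{satisfies} \quad (y, y) \leqslant 49 - 40 - (8 + 10) = -9.
\]
This contradicts Lemma~\ref{lem:test}.

\subsubsection{Case B}

Apply Lemma~\ref{lem:near}(c) to the edges \(a\bar c\), \(b\bar a\), and \(c\bar b\). It shows that no two of \(t_a, t_b, t_c\) are joined by a multiple edge. As \(T\) has a multiple edge, two of these vertices coincide. Rotating the notation, assume that \(t_a = t_b\). By Lemma~\ref{lem:near}(b), this vertex is an apex and is joined to \(a\) and \(b\) by simple edges. By \eqref{eq:square},
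\[
y = \bar c + 2a + 3\bar a + 2b + 2\bar b \quad \text{satisfies} \quad (y, y) \leqslant 22 - (12 + 8) - (2 + 6) = -6.
\]
This contradicts Lemma~\ref{lem:test}.

\subsubsection{Case C}

The assumptions of this case are preserved by the simultaneous exchange \(a \leftrightarrow \bar a\), \(b \leftrightarrow c\), \(\bar b \leftrightarrow \bar c\). We claim that
\begin{equation}\label{eq:disjoint}
\{t_a, t_{\bar a}\} \cap \{t_b, t_c\} = \varnothing.
\end{equation}
If \(t_a = t_c\), then Lemma~\ref{lem:near}(b) applies to \(a\) and \(c\), while
\[
y = a + 3c + 4\bar c + 2\bar b \quad \text{satisfies} \quad (y, y) \leqslant 30 - 24 - (4 + 8) = -6.
\]
This contradicts Lemma~\ref{lem:test}. So \(t_a \ne t_c\) and, by symmetry, \(t_{\bar a} \ne t_b\).

If \(t_a = t_b\), then this vertex is an apex and differs from both \(t_{\bar a}\) and \(t_c\). Thus \(t_{\bar a}\) and \(t_c\) lie on the multiple edge of \(T\). They coincide by Lemma~\ref{lem:near}(c) for the edge \(\bar a \bar b\). By Lemma~\ref{lem:near}(b), an end of the multiple edge is then an apex, which is absurd. So \(t_a \ne t_b\) and, by symmetry, \(t_{\bar a} \ne t_c\). This proves \eqref{eq:disjoint}.

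Consider \(X = \langle b, \bar b, c, \bar c \rangle\) and \(Y = \langle a, \bar a, t_a, t_{\bar a} \rangle\). By \eqref{eq:disjoint}, the vertices \(t_a, t_{\bar a}\) are not joined to \(X\). By Lemma~\ref{lem:near}(a), the vertices \(a, \bar a\) are not joined to \(b\) or \(c\). An edge \(a\bar b\) or \(\bar a\bar c\) would create a small cycle of length \(3\). Hence \(a\bar c\) and \(\bar a\bar b\) are the only edges between \(X\) and \(Y\). The first is simple by (E4) for the path \(\bar b\,\bar c\,a\,t_a\,t_b\), and the second is simple by symmetry.

Let \(x\) be the sum of the four vertices of \(X\), and let \(y\) be the sum of the three or four distinct vertices of \(Y\). Then \((x, y) = -1\). The diagram \(X\) has two dashed edges and the edge \(\bar b\bar c\), and \(Y\) is a cycle with one dashed edge. So \eqref{eq:square} gives
\[
(x, x) < 4 - 4 - 1 = -1, \qquad (y, y) < |Y| - 2 - (|Y| - 1) = -1.
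\]
This contradicts Lemma~\ref{lem:CS} and completes the proof of Theorem~\ref{thm:A}. \qed

\begin{remark}
The condition on parabolic subdiagrams in the definition of \(\times_0\) cannot be dropped. Take a triangle and three dashed edges of weight \(2\), and join any two vertices from different pieces by an edge of weight \(1\). No new Lann\'er subdiagram appears. Adding \(1\) to every entry of the Gram matrix makes it strictly diagonally dominant, hence positive definite. So the original form is positive definite on a hyperplane, and the diagram is not superhyperbolic.
\end{remark}

\begin{thebibliography}{Ale23}

\bibitem[Ale23]{Ale23}
S.~Alexandrov, \emph{Lann\'er diagrams and combinatorial properties of compact hyperbolic Coxeter polytopes}, Trans. Amer. Math. Soc. \textbf{376} (2023). Numbering refers to arXiv:2203.07248.

\bibitem[Cox34]{C34}
H.~S.~M. Coxeter, \emph{Discrete groups generated by reflections}, Ann. of Math. (2) \textbf{35} (1934), 588--621.

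\bibitem[Ess96]{E96}
F.~Esselmann, \emph{The classification of compact hyperbolic Coxeter \(d\)-polytopes with \(d+2\) facets}, Comment. Math. Helv. \textbf{71} (1996), 229--242.

\bibitem[FT08]{FT08}
A.~Felikson and P.~Tumarkin, \emph{On hyperbolic Coxeter polytopes with mutually intersecting facets}, J. Combin. Theory Ser. A \textbf{115} (2008), 121--146.

\bibitem[JT18]{JT18}
M.~Jacquemet and S.~T. Tschantz, \emph{All hyperbolic Coxeter \(n\)-cubes}, J. Combin. Theory Ser. A \textbf{158} (2018), 387--406.

\bibitem[Kap74]{K74}
I.~M. Kaplinskaya, \emph{Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes \textbf{15} (1974), 88--91.

\bibitem[Lan50]{L50}
F.~Lann\'er, \emph{On complexes with transitive groups of automorphisms}, Comm. S\'em. Math. Univ. Lund \textbf{11} (1950), 1--71.

\bibitem[Tum07]{T07}
P.~Tumarkin, \emph{Compact hyperbolic Coxeter \(n\)-polytopes with \(n+3\) facets}, Electron. J. Combin. \textbf{14} (2007), R69.

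\bibitem[Vin84]{V84}
E.~B. Vinberg, \emph{The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 68--102.

\bibitem[Vin85]{V85}
E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
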